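\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Is}{I^{\rm sat}}
\newcommand{\pp}{\mathbb P}

\title{Saturation and regularity of plane base ideals:\\
a proof by one Hilbert--Burch matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hassanzadeh and Simis bounded the regularity and the number of syzygies of a
non-saturated codimension $2$ ideal $I$ generated by three ternary forms of
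degree $d$, when $\Is/I$ vanishes in degrees $\le d$. We give a short proof of
their theorem that uses neither cohomology nor duality. Appending the Koszul
relations to the last matrix of the resolution of $I$ produces a Hilbert--Burch
matrix of $\Is$, and the theorem is read off from the degrees of its minors.
We also give short proofs of their results on de Jonqui\`eres maps and on
simple Cremona maps of degree $\le 7$, the latter in a sharper form.
\end{abstract}

\section*{Introduction}

Let $R=k[x,y,z]$ be a standard graded polynomial ring over a field, let
$\fm=(x,y,z)$, and let $I$ be a codimension $2$ ideal generated by three
linearly independent forms of degree $d$. Write $\Is=I:\fm^\infty$, and let
$\indeg$ denote the least degree in which a graded module is nonzero.
The guiding example is the base ideal of a plane Cremona map, for which
$\indeg(\Is/I)\ge d+1$ \cite[Proposition 1.2]{PR}. The central theorem of
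Hassanzadeh and Simis \cite[Theorem 1.5]{HS} says that a non-saturated ideal
satisfying this inequality has $d\ge5$, has at most $d-2$ minimal syzygies,
and satisfies $\reg(R/I)=3d-3-\indeg(\Is/I)\le 2d-4$.

The original proof has four ingredients. The Eagon--Northcott complex gives
inequalities between the shifts of the resolution. A spectral sequence shows
that $\Is/I$ is self-dual (see also \cite{vSW}). Graded local duality then
yields the resolution of $\Is/I$, and the Hilbert series bounds the number of
syzygies. The shortest later route that we know is to combine Lemma 3 and
Corollary 10 of Ellia \cite{El}. There the generators of $\Is/I$ come from the
self-duality and the cohomology of a rank two vector bundle, and the syzygies
are counted through a second construction, the zero scheme of a section of
that bundle. For Jacobian ideals, Dimca and Sticlaru \cite{DS} derive the same
count from the formulas of \cite{HS}.

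Here one explicit matrix does both jobs, and the only tool beyond the basic
theory of free resolutions is the Hilbert--Burch theorem. The shape of this
matrix is known. It occurs in \cite[Proposition 1.3]{HS} as a consequence of
duality, and in \cite[Proposition 4]{El} as a consequence of liaison. It is
also the shape of the level matrices of Burity, Fiel, Ramos and Simis
\cite{BFRS}, who use the shift relations of \cite{HS} and the Buchsbaum--Rim
complex. Comparing a Koszul complex with a free resolution is a classical
device \cite{BE,PS}. Our contribution is to write the matrix down first, with
no prior information on the shifts, and to deduce the whole theorem from it.

Section~\ref{sec:ideal} contains the complete proof, over any field
(Lemma~\ref{matrix} and Theorem~\ref{main}).

Section~\ref{sec:cremona} treats the other three principal results of
\cite{HS}, namely Theorems 2.7, 2.12 and 2.14. They correspond to
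Theorems~\ref{rees}, \ref{seven} and \ref{five} below. The first needs the
birationality hypothesis that is implicit in its original proof
(Remark~\ref{birational}). In the second, the non-saturated cases listed in
degrees $6$ and $7$ turn out not to occur. The third holds without any general
position assumption. No result of \cite{HS} is used in any proof.

\medskip

We fix some terminology. A vector with entries in $R$ is \emph{primitive} if
its entries have no common factor. By unique factorization, a vector that is
proportional to a primitive one is an $R$-multiple of it. The Hilbert--Burch
theorem \cite[Theorem 20.15]{E} will be used in the following form.

\begin{quote}
{\bf (HB)} Let $A$ be the $n\times(n+1)$ matrix, $n\ge1$, of a map of graded
free $R$-modules. If the vector $\Delta$ of its signed maximal minors is
primitive, then the rows of $A$ are a basis of the syzygies of $\Delta$.
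In particular, the ideal of these minors has projective dimension $\le1$,
hence is saturated.
\end{quote}

\noindent Section~\ref{sec:cremona} also uses the theorem in its other usual
form: in any polynomial ring, a homogeneous codimension $2$ ideal with $n+1$
minimal generators is Cohen--Macaulay if and only if it is the ideal of
maximal minors of a homogeneous $n\times(n+1)$ matrix with entries in the
irrelevant ideal.

\section{Ideals generated by three forms}\label{sec:ideal}

Let $I=(f_1,f_2,f_3)$ be a codimension $2$ ideal generated by three linearly
independent forms of degree $d$, with minimal graded free resolution
\begin{equation}\label{res}
0\to\bigoplus_{m=1}^{r-2}R(-D_m)\xrightarrow{\ \psi\ }
\bigoplus_{i=1}^{r}R(-d_i)\xrightarrow{\ \varphi\ }R(-d)^3\to R\to R/I\to0,
\qquad r\ge3,
\end{equation}
where $D_1\ge\cdots\ge D_{r-2}$ and $d_1\ge\cdots\ge d_r$. The condition
$r\ge3$ means that $I$ is not saturated.

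\subsection{A matrix for the saturation}

Let $f$ be the column with entries $f_1,f_2,f_3$. The Koszul relations form the
image of the cross product map
\[
\kappa\colon R(-2d)^3\to R(-d)^3,\qquad v\mapsto f\times v.
\]
They are syzygies, so $\kappa=\varphi\gamma$ for an $r\times3$ matrix $\gamma$
whose $i$th row consists of forms of degree $2d-d_i$. Since
$\varphi\gamma f=f\times f=0$, we have $\gamma f=\psi g$ for a column $g$ of
forms $g_m$ of degree $3d-D_m$. Thus the $r\times(r+1)$ matrix
\[
M=(\,\psi\mid\gamma\,)\qquad\text{satisfies}\qquad M\binom{g}{-f}=0 .
\]

\begin{Lemma}\label{matrix}
With this notation:
\begin{itemize}
\item[\rm(a)] Up to a nonzero constant, $(g,-f)$ is the vector of signed
maximal minors of $M$.
\item[\rm(b)] The maximal minors of $\psi$ generate an $\fm$-primary ideal,
and $\psi$ has no zero row.
\item[\rm(c)] $\Is=I+(g_1,\dots,g_{r-2})$, and the classes of the $g_m$
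minimally generate $\Is/I$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $\fp$ be a principal prime. Some $f_j$ lies outside $\fp$, and every
syzygy $u$ satisfies $f_ju=f\times(u\times e_j)$, where $e_j$ is the $j$th unit
vector. So $\varphi$ and $\varphi\gamma$ have the same image over $R_\fp$.
As $\ker\varphi=\im\psi$, the map $M$ is onto over $R_\fp$, and one of its
maximal minors lies outside $\fp$. Hence $M$ has rank $r$ and its vector
$\Delta$ of signed maximal minors is primitive. Now $\Delta$ and $(g,-f)$ are
primitive vectors in the rank one module $\ker M$, so they differ by a nonzero
constant.

(b) Let $\fp\ne\fm$ be a homogeneous prime. The ring $R_\fp$ is regular of
dimension $\le2$, so the second syzygy module $\coker\psi$ is free over it.
Thus $\psi$ splits over $R_\fp$, and one of its maximal minors lies outside
$\fp$. These minors are forms in $\fm$, so they generate an $\fm$-primary
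ideal. If $\psi$ had a zero row, this would be the ideal of maximal minors of
an $(r-1)\times(r-2)$ matrix. By (HB) it would be saturated, which an
$\fm$-primary ideal is not.

(c) Put $J=I+(g_1,\dots,g_{r-2})$. By (a) and (HB), $J$ is saturated and the
rows of $M$ generate the syzygies of $(g,-f)$. Therefore the rows of $\psi$
generate the relations among the classes of the $g_m$ in $J/I$; that is,
$J/I\simeq\coker\psi^t$. These classes are minimal generators because $\psi$
has entries in $\fm$. By Cramer's rule the maximal minors of $\psi$ kill
$J/I$, so (b) gives $I\subset J\subset\Is$. Since $J$ is saturated, $J=\Is$.
\end{proof}

\subsection{Bounds from the initial degree of $\Is/I$}

The following contains \cite[Theorem 1.5]{HS}.

\begin{Theorem}\label{main}
Let $I$ be as in \eqref{res} and put $s=\indeg(\Is/I)$. Then
\[
s=3d-D_1,\qquad d_1<D_1,\qquad \reg(R/I)=D_1-3,\qquad r+2s\le3d .
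\]
In particular, if $s\ge d+1$, then:
\begin{itemize}
\item[\rm(i)] $d\ge5$;
\item[\rm(ii)] $\reg(R/I)=3d-3-\indeg(\Is/I)=D_1-3\le2d-4$;
\item[\rm(iii)] $r\le d-2$.
\end{itemize}
\end{Theorem}

\begin{proof}
By Lemma~\ref{matrix}(c), $s=\min_m\deg g_m=3d-D_1$. By
Lemma~\ref{matrix}(b), the first row of $\psi$ has a nonzero entry. Its degree
$D_m-d_1$ is positive, so $d<d_1<D_1$ and
\[
\reg(R/I)=\max\{d-1,\ d_1-2,\ D_1-3\}=D_1-3 .
\]
By Lemma~\ref{matrix}(a), $f_1$ is a constant times a determinant made of the
$r-2$ columns of $\psi$ and two columns of $\gamma$. The nonzero entries of
$\psi$ have degree $\ge1$, and those of $\gamma$ have degree at least
$2d-d_1\ge 2d-D_1+1=s-d+1$. Hence
\[
d=\deg f_1\ \ge\ (r-2)+2(s-d+1),
\]
which is $r+2s\le3d$. If $s\ge d+1$, this gives $3\le r\le d-2$, proving (i)
and (iii), and also $D_1-3=3d-3-s\le2d-4$, proving (ii).
\end{proof}

\section{Base ideals of plane Cremona maps}\label{sec:cremona}

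From now on $k$ is algebraically closed and $d\ge2$.

\subsection{Rees algebras of de Jonqui\`eres maps}

The ideals considered in \cite[Theorem 2.7]{HS} have the form $I=(xq,yq,h)$,
where $q,h$ are coprime forms of degrees $d-1,d$. The map $(xq:yq:h)$ preserves
$y/x$ and acts on the generic line through $(0:0:1)$ by $h/(xq)$, viewed as a
rational function of $z$. It is therefore birational exactly when
\begin{equation}\label{monoid}
\max\{\deg_zq,\ \deg_zh\}=1 .
\end{equation}
This is the classical normal form of a de Jonqui\`eres map.

Let $S=R[t,u,v]$, with $x,y,z$ of bidegree $(1,0)$ and $t,u,v$ of bidegree
$(0,1)$, and write the Rees algebra as $R[IW]=S/\mathcal J$. We view
$\mathcal J$ as a divisor on the quadric $xu=yt$. This viewpoint is that of
Kustin, Polini and Ulrich \cite{KPU}, and Weaver \cite{W} applied it to
de Jonqui\`eres maps; see also \cite{RS2}. Here the divisor is computed by
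assigning weights to monomials.

\begin{Theorem}\label{rees}
Suppose that $(xq:yq:h)$ is birational. Then:
\begin{itemize}
\item[\rm(i)] $\mathcal J$ has $d$ minimal generators, of bidegrees
$(1,1),(d-1,1),(d-2,2),\dots,(1,d-1)$.
\item[\rm(ii)] For $n\ge1$, the ideal $I^n$ is saturated if and only if
$n\le d-1$.
\item[\rm(iii)] $R[IW]$ is Cohen--Macaulay if and only if $d\le3$.
\end{itemize}
\end{Theorem}

\begin{proof}
Identify $A=S/(xu-yt)$ with the subring $R[xT,yT,v]$ of $R[T,v]$, so that $T$
has bidegree $(-1,1)$. The Rees algebra is the image of $A$ under the map
$R[T,v]\to R[W]$ given by $T\mapsto qW$, $v\mapsto hW$. The kernel of this map
is a height one prime, generated by the irreducible polynomial $G=qv-hT$.

Give $x,y$ weight $1$, give $T$ weight $-1$, and give $z,v$ weight $0$. Let
$w(c)$ be the least weight of a monomial of $c\in R[T,v]$. Then $w$ is additive
on products, $A=\{c: w(c)\ge0\}$, and $w(G)=d-2$ by \eqref{monoid}. So
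$Gc\in A$ if and only if $w(c)\ge2-d$. In other words,
\begin{equation}\label{divisor}
\mathcal JA=G\cdot(A+AT+\cdots+AT^{d-2}).
\end{equation}

(i) The monomials $1,T,\dots,T^{d-2}$ generate the module in parentheses
minimally, since no positive power of $T$ lies in $A$. The element $GT^i$ has
bidegree $(d-1-i,i+1)$ and total degree $d\ge2$. So $\mathcal J$ contains no
linear form, and $xu-yt$ is one further minimal generator.

(ii) Put $P=(x,y)$, with $P^j=R$ for $j\le0$. In degree $n$ with respect to
$T,v$, equation \eqref{divisor} gives an exact sequence
\[
0\to N=\bigoplus_{i=0}^{n-1}P^{\,i-d+2}\longrightarrow
\bigoplus_{i=0}^{n}P^{\,i}\longrightarrow I^n\to0 .
\]
The components of the first map are $q\colon P^j\to P^{j+d-2}$ and
$-h\colon P^j\to P^{j+d-1}$, of degrees $d-1$ and $d$. Each $P^j$ has projective
dimension $\le1$, and $\Tor_1(P^j,k)$ vanishes outside degree $j+1$. So these
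components induce zero on $\Tor_1(-,k)$, and $\Tor_2(I^n,k)\simeq\Tor_1(N,k)$.
Thus $I^n$ is saturated exactly when $N$ is free, that is, when $n\le d-1$.

(iii) If the codimension $2$ ideal $\mathcal J$ is Cohen--Macaulay, its $d$
generators are minors of size $d-1$, so they have total degree $\ge d-1$. One
is a quadric, whence $d\le3$. For $d=2$, $\mathcal J$ is a complete
intersection. For $d=3$ we have $w(G)=1$, so $G=xa+yb$ and $GT=ta+ub$ in $A$,
for some quadrics $a,b\in S$. Then $\mathcal J$ is the ideal of maximal minors
of $\left(\begin{smallmatrix}x&t&-b\\y&u&a\end{smallmatrix}\right)$, hence is
Cohen--Macaulay.
\end{proof}

\begin{Remark}\label{birational}
Birationality is invoked in the proof of \cite[Theorem 2.7]{HS} but is omitted
from its statement. It cannot be dropped. The perfect ideal
$(x^3,x^2y,xz^2+y^3)$ meets the printed hypotheses with $d=3$. It is an almost
complete intersection and is generically a complete intersection, so it is of
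linear type, and $\mathcal J$ has only two generators.
\end{Remark}

\subsection{Saturation in degree $\le7$}

A Cremona map of degree $d$ is \emph{simple} if it has no infinitely near base
points. Blowing up the points $p_j$ of $V(I)$ then turns it into a birational
morphism $\sigma\colon X\to\pp^2$. Its \emph{type} is $(d;\mu_1,\mu_2,\dots)$,
where $\mu_j$ is the least multiplicity at $p_j$ of a form in $I_d$. The
classical equations of condition \cite[2.5]{A} read
\begin{equation}\label{condition}
\sum\mu_j=3d-3,\qquad\sum\mu_j^2=d^2-1 .
\end{equation}
We compare an upper and a lower bound for the degree $e=e(R/I)$ of the base
scheme.

\begin{Lemma}\label{upper}
Let $I$ be the base ideal of a Cremona map of degree $d\le7$, and suppose that
$I$ is not saturated. Then $d=5$, $6$ or $7$, and $e=18$, $e\le26$ or $e\le36$,
respectively. For $d=5$ the minimal resolution is
\begin{equation}\label{res5}
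0\to R(-9)\to R(-8)^3\to R(-5)^3\to R .
\end{equation}
\end{Lemma}

\begin{proof}
By \cite[Proposition 1.2]{PR} and Theorem~\ref{main},
$d+1\le s\le(3d-3)/2$. So with $n=D_1-3=3d-3-s$, the pair $(d,n)$ is one of
\[
(5,6),\quad(6,8),\quad(7,9),\quad(7,10).
\]

Two distinct columns $u,v$ of $\varphi$ have $\deg u+\deg v>d$, where the
degree of a column is that of its entries (cf.\ \cite[Lemma 1.1]{ST}). Indeed,
by minimality they are primitive and not proportional, so $u\times v=cf$ for a
nonzero form $c$. If $c$ were constant, $I$ would be saturated by (HB).
Every column has degree $d_i-d\le D_1-1-d\le d-2$. Hence every column has
degree $\ge3$, and for $d=7$ at most one has degree $3$. In the four cases
above, the number
\[
\dim(R/I)_n=\binom{n+2}2-3\binom{n-d+2}2
+\dim\{\text{syzygies of degree }n-d\}
\]
is therefore $19$, $27$, $37$ and at most $37$.

On the other hand, $\dim R(-a)_n$ agrees with the Hilbert polynomial of $R(-a)$
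when $a\le n+2$, and is one less when $a=n+3$. So \eqref{res} gives
$\dim(R/I)_n=e+\#\{m:D_m=D_1\}$, and the upper bounds follow. For $d=5$,
Theorem~\ref{main} gives $r=3$ and $D_1=9$, and all columns have degree $3$.
This is \eqref{res5}, and $e=18$.
\end{proof}

\begin{Lemma}\label{lower}
If a simple Cremona map has $\nu$ base points of odd multiplicity, then
\[
4e\ge3(d^2-1)+\nu .
\]
\end{Lemma}

\begin{proof}
Let $(\mathcal O,\fn)$ be the local ring of $\pp^2$ at a base point of
multiplicity $\mu$. The ideal $\fa\subset\mathcal O$ induced by $I$ is
generated by three elements of $\fn^\mu$. Its image in $\mathcal O/\fn^{\mu+i}$
is thus a quotient of $(\mathcal O/\fn^i)^3$, so
\[
\dim_k\mathcal O/\fa\ \ge\ \binom{\mu+i+1}2-3\binom{i+1}2 .
\]
For $i=\lfloor\mu/2\rfloor$ the right side is $3\mu^2/4$ if $\mu$ is even and
$(3\mu^2+1)/4$ if $\mu$ is odd. Sum over the base points and use
\eqref{condition}.
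\end{proof}

\begin{Theorem}\label{seven}
A simple plane Cremona map of degree $\le7$ with non-saturated base ideal has
type $(5;2^6)$, has $e=18$, and has the resolution \eqref{res5}.
\end{Theorem}

\begin{proof}
By Lemma~\ref{upper}, $d\ge5$. For $d=6$ the two lemmas give
$105\le4e\le104$, which is absurd. For $d=5$ and $d=7$ they force $\nu=0$, so
each $\mu_j(\mu_j-2)$ is a nonnegative multiple of $8$. By \eqref{condition},
\[
\sum\mu_j(\mu_j-2)=(d-1)(d-5).
\]
This excludes $d=7$, where the sum is $12$. For $d=5$ it gives $\mu_j=2$ for
all $j$. The remaining assertions are in Lemma~\ref{upper}.
\end{proof}

This proves \cite[Theorem 2.12]{HS} and shows that its items (ii) and (iii)
are vacuous. For general base points and highest multiplicity $d-2$,
saturation was proved by Ramos and Simis \cite{RS1}.

\subsection{The three types in degree $5$}

For $d=5$, equations \eqref{condition} give $\sum\binom{\mu_j}2=6$. Two points
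of multiplicity $3$ would make the line through them a fixed component. So a
simple map has one of the three types below.

\begin{Theorem}\label{five}
For a simple plane Cremona map of degree $5$, the type, the number $e$ and the
shape of the minimal resolution of $R/I$ determine one another:
\[
\begin{array}{lcl}
(5;4,1^8)& e=21 & 0\to R(-9)\oplus R(-6)\to R(-5)^3\to R,\\[2pt]
(5;3,2^3,1^3)& e=19 & 0\to R(-8)\oplus R(-7)\to R(-5)^3\to R,\\[2pt]
(5;2^6)& e=18 & 0\to R(-9)\to R(-8)^3\to R(-5)^3\to R.
\end{array}
\]
In particular, $R/I$ is Cohen--Macaulay exactly in the first two cases.

In the third case $\Is$ is the ideal of the six double points. Its minimal
resolution is
\[
0\to R(-7)^3\xrightarrow{\ (\ell\,\mid\,\gamma)^t\ }R(-6)\oplus R(-5)^3\to R,
\]
where $\ell$ is a column of three independent linear forms. The two leftmost
maps in the resolution of $R/I$ can be taken to be the Koszul map
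$1\mapsto\ell$ and the composite $v\mapsto\gamma^t(\ell\times v)$.
\end{Theorem}

\begin{proof}
If $I$ is saturated, its two syzygies have positive degrees $a$ and $5-a$, and
$e=25-a(5-a)$. Together with Lemma~\ref{upper}, this shows that only the three
listed resolutions can occur, with the listed values of $e$. It remains to
compute $e$ from the type. For the first type Lemma~\ref{lower} gives
$e\ge20$, so $e=21$.

For the other two, take $\mathcal O,\fn,\fa,\mu$ as in the proof of
Lemma~\ref{lower}. The degree $\mu$ parts of the three generators of $\fa$ are
binary forms. As the map is simple, they have no common zero, and they define
the restriction of $\sigma$ to the exceptional line. This restriction is
nonconstant. It is therefore birational onto its image, because $\sigma$ is an
isomorphism over the complement of a finite set. If $\mu\ge2$, the three forms
are thus linearly independent, since otherwise they would define a cover of
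degree $\mu$ of a line.

For $\mu=1,2$ they span all binary forms of degree $\mu$. By Nakayama's lemma
$\fa=\fn^\mu$, of colength $1$ or $3$. For $\mu=3$ their two generating
syzygies have positive degrees adding up to $3$, so exactly one is linear.
Their multiples then span a space of quartics of dimension $6-1=5$. Hence
$\fn^4\subset\fa$, and the colength is $10-3=7$. Summing, $e=7+9+3=19$ for the
second type and $e=18$ for the third.

In the third case $\fa=\fn^2$ at all six points, which identifies $\Is$. Its
resolution is given by Lemma~\ref{matrix} and (HB), with $\ell=\psi$. The
linear entries of $\ell$ are independent by Lemma~\ref{matrix}(b). The
syzygies of $f$ are the syzygies of $(g,-f)$ with first coordinate zero,
namely the vectors $\gamma^tu$ with $\ell^tu=0$. Such $u$ are exactly the
vectors $\ell\times v$. So $v\mapsto\gamma^t(\ell\times v)$ maps $R(-8)^3$ onto
the syzygies of $f$. Its kernel has rank one and contains the primitive vector
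$\ell$, hence equals $R\ell$.
\end{proof}

\end{document}
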